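# Beyond CAT(0) for the manifold of Riemannian metrics: Hadamard approximation and dimension-free Hilbert embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke proved that the completion of the space of Riemannian metrics on a closed $n$-manifold, with the Ebin metric, is CAT(0). We strengthen this in three ways.

1. The finite subsets of the completion embed almost isometrically in finite-dimensional Hadamard manifolds. This is strictly stronger than CAT(0).
2. In a family of $L^2$ metrics depending on three arbitrary functions of the volume, we determine exactly which have CAT(0) completion. All of those have the stronger property.
3. The Ebin completion embeds equivariantly in Hilbert space with distortion at most $3/2$. Its optimal distortion tends to an explicit constant $1.4197\ldots$ as $n\to\infty$.

## 1. Introduction

Let $M$ be a closed manifold of dimension $n\ge2$, and let $\mathcal M$ be its space of smooth Riemannian metrics. The Ebin metric is
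$$G^E_g(h,h)=\int_M\operatorname{tr}_g(h^2)\,d\mu_g .$$
Write $d_E$ for its distance and $\overline{\mathcal M}_E$ for the metric completion.

### Previous results

Clarke [Cl] computed $d_E$ and proved that $\overline{\mathcal M}_E$ is CAT(0). Cavallucci [Ca] gave a shorter proof and identified $\overline{\mathcal M}_E$ with a space of $L^2$ maps into a fixed CAT(0) space. Gao [Ga] proved an analogue for Hermitian metrics. More recently, Lenze [Le] studied the isometries of the Ebin metric, and Mio [Mi] showed that its metric quotient by diffeomorphisms is a ray.

Volume-weighted versions of $G^E$ were studied by Bauer–Harms–Michor [BHM], Clarke–Rubinstein [CR] and Kawai [Ka]. These works treat geodesics, sectional curvature, warped product structure and completions. For weak Riemannian metrics, a sectional curvature bound does not automatically give triangle comparison.

To my knowledge, Clarke's theorem is the strongest global comparison theorem previously known for $\overline{\mathcal M}_E$, and no bound on its Euclidean distortion was known.

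### New results

A *Hadamard manifold* is a finite-dimensional, complete, simply connected Riemannian manifold of nonpositive curvature.

**Definition.** A metric space $Y$ is *Hadamard-approximable* if, for every finite $F\subset Y$ and every $\varepsilon>0$, some map from $F$ to a Hadamard manifold changes all distances by less than $\varepsilon$.

For $g\in\mathcal M$ and a tangent vector $h$, put
$$V=\operatorname{Vol}(g),\qquad \tau=\operatorname{tr}_gh,\qquad h_0=h-\tfrac\tau n g,\qquad \bar\tau=V^{-1}\!\int\tau\,d\mu_g .$$
Given smooth functions $\alpha,\beta,\gamma:(0,\infty)\to(0,\infty)$, consider the diffeomorphism-invariant metric
$$G_g(h,h)=\int_M\Big(\alpha(V)\operatorname{tr}_g(h_0^2)+\beta(V)(\tau-\bar\tau)^2+\gamma(V)\bar\tau^2\Big)d\mu_g. \tag{1}$$
The Ebin metric is the case $\alpha=1$, $\beta=\gamma=1/n$.

Define a coordinate $s=s(V)$, ranging over an open interval $J$, and two functions of $s$ by
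$$ds=2\sqrt{\gamma/V}\,dV,\qquad a(s)=\sqrt{\alpha V},\qquad b(s)=4\sqrt{\beta V}.$$
For the Ebin metric we can take $s=4\sqrt{V/n}$, and then $b(s)=s$.

**Theorem A.** Let $Y$ be the metric completion of $(\mathcal M,G)$. The following are equivalent.

1. $Y$ is CAT(0).
2. $Y$ is Hadamard-approximable.
3. The ratio $\alpha/\beta$ is constant, $b''\ge0$, $|b'|\ge1$, and $\inf b=0$.

In particular, $\overline{\mathcal M}_E$ is Hadamard-approximable. If $\alpha/\beta$ is not constant, then $Y$ is not CAT($\kappa$) for any $\kappa$.

*Examples.*

- For constant weights, $b'=\sqrt{\beta/\gamma}$, so the condition is $\gamma\le\beta$. This includes all positive definite DeWitt metrics, for which $\beta=\gamma$.
- For $G=w(V)G^E$ we have $b'=1+Vw'(V)/w(V)$. The condition is that $\log w$ is convex in $\log V$, and that either $w$ is nondecreasing or $V^2w$ is nonincreasing.
- In particular, the Clarke–Rubinstein metric $V^{-p}G^E$ has CAT(0) completion exactly when $p\le0$ or $p\ge2$.

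A proposition in §3.2 of the arXiv version of [CR] lists only $p=0,2$ as nonpositively curved. However, the correction term in the sectional curvature formula there has the sign of $p(2-p)$, which agrees with our range.

**Corollary B.** Suppose the conditions of Theorem A hold. Let $z_0$ be the barycenter of $z_1,\dots,z_k\in Y$ with probability weights $\pi_i$. Then there are Euclidean vectors $v_i$ with
$$\sum_i\pi_iv_i=0,\qquad |v_i|=d(z_i,z_0),\qquad |v_i-v_j|\le d(z_i,z_j).$$
Thus the Izeki–Nayatani invariant $\delta(Y)$ vanishes. For every $\pi$-reversible Markov matrix $P$ with spectral gap $\lambda$,
$$\lambda\sum_i\pi_i\,d(z_i,z_0)^2\le\tfrac12\sum_{i,j}\pi_iP_{ij}\,d(z_i,z_j)^2 , \tag{2}$$
with the same optimal constant as for the real line.

There are complete CAT(0) spaces with $\delta>0$, such as the building of $PGL_3(\mathbb Q_p)$ [IN]. The proof of Corollary B therefore shows that Hadamard-approximability is strictly stronger than CAT(0) for complete length spaces.

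For the second main result, let $c_2(Y)$ be the infimal distortion of a bi-Lipschitz embedding of $Y$ in Hilbert space. Put
$$D_*=\sup_{0<t\le\pi}\left(\frac{1-\cos t}{1-e^{-t^2/2}}\right)^{1/2}=1.4197\ldots$$
Taking $t=\pi$ shows that $D_*>\sqrt2$.

**Theorem C.** There are an orthogonal representation of $\operatorname{Diff}(M)$ on a Hilbert space $\mathcal H$ and an equivariant map $\Phi:\overline{\mathcal M}_E\to\mathcal H$ such that
$$\tfrac23\,d_E(g,h)\le\|\Phi(g)-\Phi(h)\|\le d_E(g,h).$$
The map $\Phi$ preserves the length of every smooth path in $\mathcal M$. For $n>8$, the lower bound also holds with $\sqrt{1-8/n}\,/D_*$ in place of $2/3$.

This is asymptotically optimal, even among non-equivariant embeddings:
$$\sqrt2\le c_2(\overline{\mathcal M}_E)\le\tfrac32\quad\text{for all }n\ge2,\qquad\lim_{n\to\infty}c_2(\overline{\mathcal M}_E)=D_* .$$

Theorem C does not follow from a curvature bound. The hyperbolic plane has no bi-Lipschitz embedding in Hilbert space, and some CAT(0) spaces do not even embed coarsely [Ko]. We do not determine the exact value of $c_2$ for fixed $n$. Section 7 gives two applications.

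## 2. Finite-dimensional models

Fix a smooth metric of volume one, with measure $\mu$, and a Borel orthonormal frame for it. Metrics then become maps from $M$ to the positive definite matrices.

Let $X=SL_n(\mathbb R)/SO(n)$ be the Hadamard manifold of positive definite matrices of determinant one, with metric $g_X(\dot x,\dot x)=\operatorname{tr}((x^{-1}\dot x)^2)$. Write
$$g=\rho^{4/n}x,\qquad x:M\to X,\qquad u=\rho/\sqrt V .$$
Then $\mu_g=\rho^2\mu$ and $\int u^2d\mu=1$. Along a path we have $\tau=4\dot\rho/\rho$, $\bar\tau=2\dot V/V$ and $\tau-\bar\tau=4\dot u/u$. Hence (1) becomes
$$G(\dot g,\dot g)=\dot s^2+b(s)^2\int\dot u^2\,d\mu+a(s)^2\int u^2|\dot x|^2\,d\mu. \tag{3}$$

Let $\mathcal B$ be the set of measurable metrics, modulo null sets, with $\Lambda^{-1}I\le g\le\Lambda I$ for some $\Lambda$. It is an open convex cone in $L^\infty$, and $G$ is defined on it.

For convex $\mathcal D\subset\mathcal B$, let $d_{\mathcal D}$ be the infimum of the $G$-lengths of polygonal paths in $\mathcal D$. Put $d=d_{\mathcal B}$. The length of a $C^1$ path is the limit of the lengths of fine inscribed polygons, so $d_{\mathcal M}$ is the usual Riemannian distance.

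Given a partition $M=E_1\sqcup\dots\sqcup E_m$ into $m\ge2$ Borel sets of positive measure, the *step model* $N\subset\mathcal B$ consists of the maps that are constant on each $E_i$. Put $u_i=\sqrt{\mu(E_i)}\,u|_{E_i}$. By (3),
$$N=J\times S^{m-1}_+\times X^m,\qquad G=ds^2+b^2g_S+a^2\sum_{i=1}^m u_i^2\,g_X^{(i)}. \tag{4}$$
Here $S_+^{m-1}$ is the open positive orthant of the unit sphere, with round metric $g_S$. The distance $d_N$ is the Riemannian distance of (4).

Fix a refining sequence of such partitions generating the Borel sets modulo null sets. Let $N_1\subset N_2\subset\cdots$ be the step models and put $\mathcal S=\bigcup_k N_k$.

**Lemma 1.** For $\mathcal D=\mathcal M$ or $\mathcal S$, the set $\mathcal D$ is $d$-dense in $\mathcal B$, and $d_{\mathcal D}=d$ on $\mathcal D$. Consequently $Y$ is the completion of both $\mathcal B$ and $\mathcal S$, and $d=\lim_kd_{N_k}$ on $\mathcal S$.

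*Proof.* Say that $g_j\to g$ *boundedly* if it converges almost everywhere with a common bound $\Lambda$. Every $g\in\mathcal B$ is a bounded limit of elements of $\mathcal D$. For $\mathcal S$, take conditional expectations. For $\mathcal M$, mollify the tensor in charts with a nonnegative kernel and use a partition of unity.

Let $\ell(g,h)$ be the length of the linear segment from $g$ to $h$. If $g_j\to g$ and $h_j\to h$ boundedly, dominated convergence gives $\ell(g_j,h_j)\to\ell(g,h)$. In particular $\ell(g_j,g)\to0$, which proves density.

Given a polygon in $\mathcal B$ with endpoints in $\mathcal D$, approximate its other vertices boundedly from $\mathcal D$. This gives $d_{\mathcal D}\le d$, and the reverse inequality is trivial. Finally, every polygon in $\mathcal S$ lies in some $N_k$. ∎

We now recall Clarke's distance formula. For $x,y\in X$ put
$$\theta(x,y)=\tfrac{\sqrt n}4\,d_X(x,y),\qquad\bar\theta=\min(\theta,\pi).$$
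Let $C$ be the Euclidean cone over $(X,\theta)$, with apex $o$ and distance
$$d_C\big((\rho,x),(\rho',y)\big)^2=(\rho-\rho')^2+2\rho\rho'(1-\cos\bar\theta). \tag{5}$$
By [Cl] and [Ca],
$$\overline{\mathcal M}_E=L^2(M,C),\qquad d_E(g,h)^2=\frac{16}n\int_Md_C(g,h)^2\,d\mu. \tag{6}$$
By bounded approximation, (6) also gives the polygonal Ebin distance on $\mathcal B$.

**Lemma 2.** Near each $p\in\mathcal B$, the distances $d$ and $d_E$ are bi-Lipschitz equivalent. Hence $d$ separates points, and the identity extends to a homeomorphism between neighborhoods of $p$ in $Y$ and in $L^2(M,C)$.

*Proof.* By (3), $s(V)$ is 1-Lipschitz for $d$, and $4\sqrt{V/n}$ is 1-Lipschitz for $d_E$. So, for either distance, almost minimizing polygons between points of a small ball about $p$ stay in the region $V(p)/2\le V\le2V(p)$. There $G$ and $G^E$ are uniformly comparable.

Thus $d_E\le\Lambda d$ on a small $d$-ball and $d\le\Lambda d_E$ on a small $d_E$-ball. After shrinking the balls, both inequalities hold on both. ∎

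## 3. Hadamard approximation

We prove the implications $3\Rightarrow2\Rightarrow1$ of Theorem A, and then Corollary B.

We use the following theorem of Bishop and O'Neill [BO]. If $B$ and $X$ are Hadamard manifolds and $F>0$ is smooth and convex on $B$, then the warped product $B\times_FX$ is a Hadamard manifold. We also use the standard formula for the Hessian, in this product, of a function $f$ on $B$:
$$\operatorname{Hess}f=\operatorname{Hess}^Bf+F\langle\nabla F,\nabla f\rangle\,g_X. \tag{7}$$

Assume condition 3. Then $a=cb$ for a constant $c>0$. Replacing $s$ by $-s$ if necessary, we have $b'\ge1$. Since $b>0$, the interval $J$ is bounded below. After a translation, $J=(0,s_+)$ and $b(0+)=0$.

By Lemma 1, it suffices to prove that each step model $(N,d_N)$ is Hadamard-approximable.

**Step 1: a smooth complete base.** Let $0<\eta<s_1<s_+$. Choose a smooth nondecreasing function $\sigma:\mathbb R\to[1,\infty)$ with
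$$\sigma=1\text{ on }(-\infty,\eta/2],\qquad\sigma\le b'\text{ on }(0,\eta],\qquad\sigma=b'\text{ on }[\eta,s_1].$$
For example, take $1+\chi\,(b'-1)$ with a nondecreasing cutoff $\chi$, and continue it monotonically past $s_1$.

Put $\tilde b(s)=b(\eta)+\int_\eta^s\sigma$. Then $\tilde b\ge b$ on $(0,s_1]$, with equality on $[\eta,s_1]$. The function $\tilde b$ has a unique zero $s_0\le0$, near which $\tilde b(s)=s-s_0$.

Therefore $ds^2+\tilde b^2g_S$, on $[s_0,\infty)\times S^{m-1}$ with $\{s=s_0\}$ collapsed to a pole, is a smooth complete metric on $B=\mathbb R^m$. Its sectional curvatures are convex combinations of $-\tilde b''/\tilde b$ and $(1-\tilde b'^2)/\tilde b^2$. So $B$ is a Hadamard manifold.

**Step 2: convex warping functions.** The functions $f_i=\tilde b(s)u_i$ are smooth on $B$, since they are linear coordinates near the pole. On the sphere, $\operatorname{Hess}u_i=-u_ig_S$ and $\langle\nabla u_i,\nabla u_j\rangle=\delta_{ij}-u_iu_j$. It follows that
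$$\operatorname{Hess}^Bf_i=u_i\big(\tilde b''\,ds^2+\tilde b(\tilde b'^2-1)\,g_S\big),\qquad\langle\nabla f_i,\nabla f_j\rangle=\delta_{ij}+(\tilde b'^2-1)u_iu_j .$$
In particular, $f_i\operatorname{Hess}^Bf_i\ge0$ and $f_if_j\langle\nabla f_i,\nabla f_j\rangle\ge0$ everywhere.

Put $F_i=c\sqrt{f_i^2+\eta^2}$. Then
$$\operatorname{Hess}^BF_i=\frac{c\,f_i\operatorname{Hess}^Bf_i}{(f_i^2+\eta^2)^{1/2}}+\frac{c\,\eta^2\,df_i^2}{(f_i^2+\eta^2)^{3/2}}\ge0,\qquad\langle\nabla F_i,\nabla F_j\rangle\ge0 .$$

Define $H_0=B$ and $H_j=H_{j-1}\times_{F_j}X$. By (7), the Hessian of $F_j$ on $H_{j-1}$ is
$$\operatorname{Hess}^BF_j+\sum_{i<j}F_i\langle\nabla F_i,\nabla F_j\rangle\,g_X^{(i)}\ge0 .$$
By induction, $H=H_m$ is a Hadamard manifold. Its metric is
$$ds^2+\tilde b^2g_S+c^2\sum_i(\tilde b^2u_i^2+\eta^2)\,g_X^{(i)}. \tag{8}$$
We regard points of $N$ with $s\le s_1$ as points of $H$ with the same coordinates.

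**Step 3: for such points, $d_N\le d_H$.** Take a piecewise smooth path $(s,u,x)$ between them in $H$. We may assume it avoids $\{\text{pole}\}\times X^m$, which has codimension $m\ge2$. For small $\zeta>0$ put
$$s^\zeta=\min(\max(s,\zeta),s_1),\qquad u^\zeta=\frac{(|u_i|+\zeta)_i}{\|(|u_i|+\zeta)_i\|}.$$
Then $(s^\zeta,u^\zeta,x)$ is a Lipschitz path in $N$. Almost everywhere along it,
$$|\dot s^\zeta|\le|\dot s|,\qquad|\dot u^\zeta|\le|\dot u|,\qquad u_i^\zeta\le|u_i|+\zeta,\qquad b(s^\zeta)\le\tilde b(s)+b(\zeta).$$
Compare (4) with (8) and use $b(0+)=0$. As $\zeta\to0$, the upper limit of the $N$-lengths is at most the original $H$-length. The endpoints converge in $N$ to the given points, so $d_N\le d_H$.

**Step 4: conclusion.** Given a finite subset of $N$ and $\varepsilon>0$, join each pair of its points by a path in $N$ of length less than $d_N+\varepsilon$. Choose $s_1$ above the $s$-range of these paths. For small $\eta$ we have $\tilde b=b$ along them, and their $H$-lengths tend to their $N$-lengths as $\eta\to0$.

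Thus $d_N\le d_H<d_N+\varepsilon$ on the finite set when $\eta$ is small. This proves $3\Rightarrow2$.

For $2\Rightarrow1$, note that $Y$ is a complete length space. Such a space is CAT(0) if each of its quadruples is approximated arbitrarily well by quadruples in CAT(0) spaces [BH, II.3.9]. ∎

**Proof of Corollary B.** The space $Y$ is separable by Lemma 1. Choose a dense sequence beginning with $z_0,\dots,z_k$. For $r>k$, choose a map $\iota_r$ from its first $r$ terms to a Hadamard manifold $W_r$ that changes distances by less than $1/r$.

An ultralimit $W$ of the pointed spaces $(W_r,\iota_rz_0)$ is a complete CAT(0) space [BH, II.3.10] containing $Y$ isometrically. Since $Y$ is complete and geodesic, it is closed and convex in $W$. The nearest-point projection onto $Y$ is 1-Lipschitz, so $z_0$ is also the barycenter in $W$.

Let $y_r$ be the barycenter of the points $\iota_rz_i$, $1\le i\le k$, in $W_r$. These barycenters stay at bounded distance from the base points. Their ultralimit minimizes $\sum\pi_id(\cdot,z_i)^2$ on $W$, so it equals $z_0$.

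The vectors $v_i^r=\exp_{y_r}^{-1}(\iota_rz_i)$ satisfy
$$\sum_i\pi_iv_i^r=0,\qquad|v_i^r|=d(y_r,\iota_rz_i),\qquad|v_i^r-v_j^r|\le d(\iota_rz_i,\iota_rz_j).$$
The first identity is the first variation formula. The inequality holds because $\exp^{-1}_{y_r}$ is 1-Lipschitz. The ultralimit of the Gram matrices gives the vectors $v_i$, and the Euclidean spectral gap inequality for these vectors gives (2). ∎

## 4. Necessity of the conditions

**Lemma 3.** If $Y$ is CAT($\kappa$), then every step model $N$ has sectional curvature at most $\kappa$.

*Proof.* Fix $p\in N$. We show that a neighborhood of $p$ in $N$ is convex in $Y$, and that $d=d_N$ on it.

*Convexity.* Let $\Gamma$ be the group of measure-preserving automorphisms of $(M,\mu)$ that preserve each $E_i$. It acts on matrix-valued maps by precomposition. This action preserves $G$ and $G^E$ and fixes $N$ pointwise.

Each $E_i$ admits an ergodic automorphism, so the fixed points in $L^2(M,C)$ are the maps constant on each $E_i$. Those close to $p$ avoid the apex and hence lie in $N$. By Lemma 2, the fixed set $U$ of $\Gamma$ in a small open $Y$-ball about $p$ is an open subset of $N$, with its manifold topology. Small balls in $Y$ are convex and short geodesics are unique. Therefore $U$ is convex in $Y$.

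*Equality of distances.* We claim that, for each $p\in N$,
$$d(q,q')/d_N(q,q')\to1\qquad\text{as }q,q'\to p\text{ in }N,\ q\ne q'. \tag{9}$$
Let $a_0,b_0$ be the values of $a,b$ at $p$. Let $C_0$ be the Euclidean cone over $(X,(a_0/b_0)d_X)$. Let $Z$ be the Euclidean product of $\mathbb R$ with $L^2(M,C_0)$, the latter scaled by $b_0$. Define $\Psi:\mathcal B\to Z$ by $\Psi(g)=(s,(u,x))$.

By Minkowski's integral inequality, every polygon from $q$ to $q'$ in $\mathcal B$ satisfies
$$d_Z(\Psi q,\Psi q')\le\int\Big(\dot s^2+b_0^2\int\dot u^2d\mu+a_0^2\int u^2|\dot x|^2d\mu\Big)^{1/2}dt .$$
On short polygons starting near $p$, the coordinate $s$ stays near $s(p)$. By (3), it follows that $d_Z(\Psi q,\Psi q')\le(1+o(1))\,d(q,q')$.

On the other hand, $\Psi$ maps $N$ smoothly into the finite-dimensional Riemannian manifold $\mathbb R\times(C_0\setminus\{\text{apex}\})^m\subset Z$. On this manifold, $d_Z$ is locally the Riemannian distance. The differential of $\Psi|_N$ at $p$ is isometric, so $d_Z(\Psi q,\Psi q')=(1+o(1))\,d_N(q,q')$. Together with $d\le d_N$, this proves (9).

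By (9) and compactness, a path in $N$ has the same length for $d$ and for $d_N$. Applying this to the $Y$-geodesics in $U$ gives $d=d_N$ on $U$. So $N$ is locally CAT($\kappa$), which implies the curvature bound [BH, II.1A.6]. ∎

**The ratio $\alpha/\beta$.** Suppose $Y$ is CAT($\kappa$). Take $m=2$ and write $u=(\sin t,\cos t)$ with $0<t<\pi/2$. The base of (4) has metric $g_B=ds^2+b^2dt^2$, and the first warping function is $f=a(s)\sin t$.

Consider a plane spanned by a unit base vector $v$ and a vector tangent to the first factor $X$. Its curvature is $-\operatorname{Hess}f(v,v)/f$. Lemma 3 therefore gives $\operatorname{Hess}f+\kappa fg_B\ge0$. In the coordinates $(s,t)$,
$$\operatorname{Hess}f=\begin{pmatrix}a''\sin t&(a'-ab'/b)\cos t\\(a'-ab'/b)\cos t&(a'bb'-a)\sin t\end{pmatrix}.$$
As $t\to0$, the diagonal entries of $\operatorname{Hess}f+\kappa fg_B$ tend to zero. Positive semidefiniteness forces $a'=ab'/b$. Thus $a/b$, and with it $\alpha/\beta$, is constant.

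**The conditions on $b$.** Now let $\kappa=0$ and take $m=3$. The base $J\times S^2_+$ is totally geodesic in $N$. It has planes of curvature $-b''/b$ and $(1-b'^2)/b^2$. Lemma 3 gives $b''\ge0$ and $|b'|\ge1$.

Finally, suppose $b_-=\inf b>0$. For $u,u'\in S_+^2$ and fixed $s,x$, formula (3) gives
$$b_-\angle(u,u')\le d\big((s,u,x),(s,u',x)\big)\le b(s)\angle(u,u').$$
Every quadruple in a CAT(0) space satisfies
$$d_{13}^2+d_{24}^2\le d_{12}^2+d_{23}^2+d_{34}^2+d_{41}^2 .$$
Letting $b(s)\to b_-$, we find that $S^2_+$ satisfies this inequality too. But a small spherical square with diagonals $2r$ has sides $\arccos(\cos^2r)<\sqrt2\,r$, and so violates it.

Hence $\inf b=0$, and Theorem A is proved. ∎

## 5. The Hilbert embedding

We construct a positive definite kernel on $X$ and extend its feature map radially to the cone. Radial embeddings of cones were used in [IKN]. The Gaussian determinant kernel below is classical; see [Sr]. The new observation is that its power $n/2$ reproduces the Ebin metric infinitesimally and is nearly zero at angle $\pi$, uniformly in $n$.

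For $x\in X$ put $e_x(\xi)=\exp(-\pi\,\xi^Tx\,\xi/2)\in L^2(\mathbb R^n)$. If $x^{-1}y$ has eigenvalues $e^{2t_1},\dots,e^{2t_n}$, then
$$\sum t_i=0,\qquad\sum t_i^2=\frac{4\theta^2}n, \tag{10}$$
and
$$A(x,y):=\langle e_x,e_y\rangle=\det\Big(\frac{x+y}2\Big)^{-1/2}=\prod_i(\cosh t_i)^{-1/2}.$$
Define unit vectors and their kernel by
$$\psi(x)=\tfrac1{\sqrt2}\big(e_x^{\otimes\lfloor n/2\rfloor}\oplus e_x^{\otimes\lceil n/2\rceil}\big),\qquad K(x,y)=\langle\psi(x),\psi(y)\rangle=\tfrac12\big(A^{\lfloor n/2\rfloor}+A^{\lceil n/2\rceil}\big).$$

**Lemma 4.** We have $K=1-\theta^2/2+O(\theta^4)$ as $\theta\to0$. For all $x,y\in X$,
$$\tfrac49(1-\cos\bar\theta)\le1-K\le1-\cos\bar\theta .$$
For $n>8$, the lower bound also holds with $(1-8/n)/D_*^2$ in place of $4/9$.

*Proof.* **Expansion and upper bound.** By (10), $A=1-\theta^2/n+O(\theta^4)$, which gives the expansion of $K$. So $\psi$ maps a geodesic of $\theta$-length $t$ to a curve of length $t$ in the unit sphere. The angle between $\psi(x)$ and $\psi(y)$ is therefore at most $\bar\theta$. This says $K\ge\cos\bar\theta$.

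**Decay of the kernel.** The function $\phi(r)=\log\cosh\sqrt r$ vanishes at zero. It is concave, because $\tanh t/t$ decreases for $t>0$. Hence it is subadditive, and (10) gives
$$z:=A^{n/2}\le\cosh(2\theta/\sqrt n)^{-n/4}. \tag{11}$$
By concavity again, the right side is nonincreasing in $n$ for fixed $\theta$.

**Lower bound for $n>8$.** We have $K\le z^{1-1/n}$ and $\log\cosh t\ge t^2/2-t^4/12$. Therefore
$$-\log K\ge\frac{\bar\theta^2}2\Big(1-\frac1n\Big)\Big(1-\frac{2\pi^2}{3n}\Big)\ge\frac{\bar\theta^2}2\Big(1-\frac8n\Big).$$
By concavity of $r\mapsto1-e^{-r}$,
$$1-K\ge(1-8/n)(1-e^{-\bar\theta^2/2})\ge(1-8/n)D_*^{-2}(1-\cos\bar\theta).$$

**Lower bound for all $n$.** Put $w=\operatorname{sech}(\sqrt{2/3}\,\theta)$ and $v=\operatorname{sech}(2\theta/\sqrt5)$. We first show that
$$K\le R(\theta):=\max\Big\{\operatorname{sech}\theta,\ \tfrac12(w+w^2),\ \tfrac12(v+v^{3/2})\Big\}. \tag{12}$$

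- If $n=2$, then $\{t_1,t_2\}=\{\theta,-\theta\}$ and $K=\operatorname{sech}\theta$.
- If $n\ge4$ is even, then $K=z\le\operatorname{sech}\theta$ by (11).
- If $n\ge5$ is odd, then $z\le v^{5/4}$ by (11). So
$$K=z\cosh\big(\tfrac1n\log z\big)\le\tfrac12(z^{4/5}+z^{6/5})\le\tfrac12(v+v^{3/2}).$$

For $n=3$, put $q=2\theta^2/3$ and $p_k=\sum t_i^k$. After changing all signs if necessary, $t_1t_2t_3\ge0$. Since $\sum t_i=0$, we have
$$p_0=3,\quad p_1=0,\quad p_2=2q,\qquad p_k=q\,p_{k-2}+t_1t_2t_3\,p_{k-3}\quad(k\ge3).$$
Thus all $p_k$ are nonnegative, and $p_{2k}\ge2q^k$ for $k\ge1$. Comparing power series,
$$4\prod_i\cosh t_i=1+\sum_i\cosh2t_i\ge2+2\cosh(2\sqrt q)=4\cosh^2\sqrt q .$$
Hence $A\le w$, which proves (12) in this last case.

Since $R$ is decreasing, it remains to check that
$$R(\theta)\le T(\theta):=\frac{5+4\cos\theta}9\qquad(0\le\theta\le\pi).$$
For $\theta^2\le3/2$, and in particular for $\theta\le1.2$,
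$$R\le w\le(1+\theta^2/3)^{-1}\le1-2\theta^2/9\le T .$$
Both $R$ and $T$ decrease on $[0,\pi]$. So on an interval $[t,t']$ it suffices to check $R(t)\le T(t')$. The following values, rounded in the safe direction, cover the remaining range.

| $[t,t']$ | $R(t)\le$ | $T(t')\ge$ |
|---|---|---|
| $[1.2,\ 1.55]$ | 0.5523 | 0.5647 |
| $[1.55,\ 1.9]$ | 0.4063 | 0.4118 |
| $[1.9,\ 2.2]$ | 0.2927 | 0.2939 |
| $[2.2,\ 2.4]$ | 0.2190 | 0.2278 |
| $[2.4,\ 2.57]$ | 0.1800 | 0.1817 |
| $[2.57,\ 2.7]$ | 0.1522 | 0.1537 |
| $[2.7,\ 2.8]$ | 0.1339 | 0.1367 |
| $[2.8,\ 2.9]$ | 0.1212 | 0.1240 |
| $[2.9,\ \pi]$ | 0.1102 | 0.1111 |

This proves the lemma. ∎

**Construction of $\Phi$.** For $g=(\rho,x)\in L^2(M,C)$, define the vector-valued $L^2$ function
$$\Phi(g)=\tfrac4{\sqrt n}\,\rho\,\psi(x).$$
Let $\mathcal H$ be the closed linear span of the image. For $h=(\rho',y)$,
$$\|\Phi(g)-\Phi(h)\|^2=\frac{16}n\int\Big((\rho-\rho')^2+2\rho\rho'\big(1-K(x,y)\big)\Big)d\mu. \tag{13}$$
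Comparing this with (5) and (6), Lemma 4 gives the bi-Lipschitz estimates of Theorem C.

Along a smooth path $g_t$ in $\mathcal M$, formula (13) and the expansion of $K$ give
$$\|\Phi(g_{t+r})-\Phi(g_t)\|^2=r^2\big(G^E(\dot g_t,\dot g_t)+o(1)\big)$$
uniformly in $t$. So $\Phi$ preserves the length of the path.

Finally,
$$\langle\Phi(g),\Phi(h)\rangle=\frac{16}n\int K\,\sqrt{d\mu_g\,d\mu_h},$$
and $K$ depends only on the eigenvalues of $g^{-1}h$. This inner product is invariant under diffeomorphisms. For each diffeomorphism $f$, the assignment $\Phi(g)\mapsto\Phi(f_*g)$ therefore extends uniquely to an orthogonal operator on $\mathcal H$. These operators form the required representation.

## 6. Lower bounds for the distortion

The constant maps form a rescaled copy of $C$ inside $\overline{\mathcal M}_E$. So let $f$ be any map from $C$ to a Hilbert space with $f(o)=0$ and
$$D^{-1}d_C(p,q)\le\|f(p)-f(q)\|\le d_C(p,q).$$
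Identify $X$ with the set $\{\rho=1\}\subset C$. Then $\|f\|\le1$ on $X$.

**The bound $\sqrt2$.** Since $X$ is unbounded, it contains $k$ points $x_i$ with pairwise $\theta\ge\pi$, for every $k$. Their pairwise cone distances equal $2$. Hence
$$4k(k-1)D^{-2}\le\sum_{i,j}\|f(x_i)-f(x_j)\|^2\le2k\sum_i\|f(x_i)\|^2\le2k^2 .$$
Letting $k\to\infty$ gives $D\ge\sqrt2$.

**The bound $D_*$.** We use a spectral argument on the discrete cube, in the spirit of Enflo's classical lower bound.

The diagonal matrices in $(X,\theta)$ form a Euclidean space of dimension $m=n-1$. Fix $t\in(0,\pi]$ and an even integer $k\ge4$, and put $\varepsilon=t/\sqrt k\le\pi/2$. Let $(Z_j)$ be the stationary random walk on $\{0,\varepsilon\}^m\subset X$ that flips one uniformly chosen coordinate at each step.

Its transition operator is self-adjoint. The spectral measure of $f$ for this operator is supported in $[-1,1]$ and has mass $\mathbb E\|f(Z_0)\|^2\le1$. Add an atom at $1$ to obtain a probability measure $\nu$. Then, for every $j\ge1$,
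$$\mathbb E\|f(Z_j)-f(Z_0)\|^2=2\int(1-r^j)\,d\nu(r).$$

For $j=1$, the left side is at most $2(1-\cos\varepsilon)$ by (5). So $\int r\,d\nu\ge\cos\varepsilon\ge0$. Since $k$ is even, Jensen's inequality gives
$$\mathbb E\|f(Z_k)-f(Z_0)\|^2\le2(1-\cos^k\varepsilon).$$

With probability at least $1-k^2/m$, the first $k$ steps flip distinct coordinates. In that event $\theta(Z_0,Z_k)=t$. Consequently
$$D^2\ge\Big(1-\frac{k^2}{n-1}\Big)\frac{1-\cos t}{1-\cos^k(t/\sqrt k)} .$$
Let $n\to\infty$, then $k\to\infty$, and take the supremum over $t$. This gives $\liminf_n c_2(\overline{\mathcal M}_E)\ge D_*$.

Section 5 gives the matching upper bound, and both bounds depend only on $n$. Theorem C is proved. ∎

## 7. Two applications

**Corollary D (Lipschitz extension).** Every $L$-Lipschitz map from a subset of $\overline{\mathcal M}_E$ to a complete CAT(0) space extends to a $\frac32L$-Lipschitz map on all of $\overline{\mathcal M}_E$.

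*Proof.* If $f$ is the given map, then $f\circ\Phi^{-1}$ is $\frac32L$-Lipschitz on a subset of $\mathcal H$. By the Lang–Schroeder theorem [LS], a Lipschitz map from a subset of Hilbert space to a complete CAT(0) space extends with the same constant. Compose the extension with $\Phi$. ∎

**Corollary E (almost invariant metrics).** Let a discrete group $\Gamma$ act on $M$ by diffeomorphisms. Suppose it has a Kazhdan pair $(S,\epsilon)$, meaning that $S$ is finite and $\max_{f\in S}\|fv-v\|\ge\epsilon\|v\|$ in every unitary representation without nonzero invariant vectors. Then, for every $g\in\overline{\mathcal M}_E$, there is a $\Gamma$-invariant $g_0\in\overline{\mathcal M}_E$ with
$$d_E(g,g_0)\le\frac3\epsilon\,\max_{f\in S}d_E(f_*g,g).$$
If the right side is less than $4\sqrt{\operatorname{Vol}(g)/n}$, then $g_0$ has positive volume. The action is not assumed to preserve a measure.

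*Proof.* Call the maximum $\Delta$. The component of $\Phi(g)$ orthogonal to the invariant vectors has norm at most $\Delta/\epsilon$. So the orbit of $\Phi(g)$ has diameter at most $2\Delta/\epsilon$. By Theorem C, the orbit of $g$ has diameter at most $3\Delta/\epsilon$.

The circumcenter $g_0$ of this orbit in the complete CAT(0) space $\overline{\mathcal M}_E$ is invariant and lies within $3\Delta/\epsilon$ of $g$. The last assertion holds because, by (6), the distance from $g$ to the unique point of volume zero is $4\sqrt{\operatorname{Vol}(g)/n}$. ∎
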